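\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pro}[theorem]{Proposition}

\begin{document}

\begin{center}
{\bf Regularity for Suitable Weak Solutions to the Navier--Stokes Equations
under Critical Morrey Conditions on the Pressure}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent{\bf Abstract }
We prove that a suitable weak solution to the three-dimensional Navier--Stokes equations is regular at a point if the scaled $L_{3/2}$-norm of the pressure, or the scaled $L_1$-norm of its gradient or of its Laplacian, is small on a long enough finite range of scales. The threshold is universal and no Type I bound is assumed. This contains the Caffarelli--Kohn--Nirenberg condition. It also gives Seregin's limsup--liminf criterion with a polynomial threshold, and we show that the Type I hypothesis of that criterion follows from a bound on the pressure alone. For the scaled dissipation, we raise the threshold $c/M$ of Choe, Wolf and Yang to $c/\sqrt M$.

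\vspace{0.5cm}
\noindent{\bf Mathematics subject classification}: 35Q30, 35B65, 76D05.

\section{Introduction and Main Result}

This paper concerns the interior regularity of weak solutions to the Navier--Stokes equations (NSE's)
\begin{equation}\label{nse}
\pa_tv+v\cdot\na v-\De v=-\na p,\qquad \dv v=0 .
\end{equation}
We write $B(r)=\{x\in\mathbb R^3:|x|<r\}$, $Q(r)=B(r)\times]-r^2,0[$, $B=B(1)$, $Q=Q(1)$, and $z=(x,t)$. We look for weak conditions under which $z=0$ is a \emph{regular point}, meaning that $v$ is H\"older continuous on the closure of some $Q(r)$. The class of solutions is that of \cite{CKN}, in the form given in \cite{Li,LS}. Let $L_{m,n}(Q)=L_n(-1,0;L_m(B))$ and $W^{1,0}_m(Q)=L_m(-1,0;W^1_m(B))$.

\begin{definition}
A suitable weak solution in $Q$ is a distributional solution of \eqref{nse} such that $v\in L_{2,\infty}(Q)\cap W^{1,0}_2(Q)$, $p\in L_{3/2}(Q)$, and
\begin{multline}\label{lei}
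\int_B\varphi|v|^2(x,t)\,dx+2\int_{-1}^t\!\int_B\varphi|\na v|^2dz\\
\le\int_{-1}^t\!\int_B\Big(|v|^2(\pa_t\varphi+\De\varphi)+(|v|^2+2p)\,v\cdot\na\varphi\Big)dz
\end{multline}
for a.a.\ $t$ and all smooth $\varphi\ge0$ vanishing near the parabolic boundary of $Q$.
\end{definition}

In all statements below, $v,p$ is a suitable weak solution in $Q$. The scaling $v^r(x,t)=rv(rx,r^2t)$, $p^r(x,t)=r^2p(rx,r^2t)$ preserves this class. The standard scale-invariant functionals are
$$A(r)=\esssup_{-r^2<t<0}\frac1r\int_{B(r)}|v|^2dx,\qquad E(r)=\frac1r\int_{Q(r)}|\na v|^2dz,$$
$$C(r)=\frac1{r^2}\int_{Q(r)}|v|^3dz,\qquad H(r)=\frac1{r^3}\int_{Q(r)}|v|^2dz,$$
$$D_0(r)=\frac1{r^2}\int_{Q(r)}|p-[p]_{B(r)}|^{3/2}dz,$$
where $[p]_{B(r)}$ is the spatial mean. For any functional $F$, we denote by $\ov F$ and $\un F$ its upper and lower limits as $r\to0$.

Caffarelli, Kohn and Nirenberg \cite{CKN} proved that $z=0$ is regular if $\ov E$ is small. Seregin extended this as follows. Let
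$$G=\min\{\ov A,\ov C,\ov E\},\qquad g=\min\{\un A,\un C,\un E,\un H,\un D_0\}.$$

\begin{theorem}[{\cite[Theorem 1.4]{S1}}]\label{tS}
For every $M>0$ there is $\ep(M)>0$ such that $G<M$ and $g<\ep(M)$ imply that $z=0$ is regular.
\end{theorem}

The hypothesis $G<\infty$ is now called a Type I bound. The proof in \cite{S1} uses it to obtain compactness, and gives no value for $\ep(M)$. In two of the five cases the hypothesis has since been removed: smallness of $C(r)$ at one scale implies regularity by Wolf \cite{W}, and so does smallness of $A(r)$, see \cite{LWZ} and the references there. In the case of $E$, Choe, Wolf and Yang \cite{CWY} showed that smallness of $\ov E\,\un E$ suffices, which corresponds to $\ep(M)=c/M$.

Less is known about the pressure. The criteria of \cite{GKT,Kw,LWZ} all ask for smallness of the velocity or of its derivatives. Conditions on the pressure alone are available for the Cauchy and initial boundary value problems, for instance when $p$ or $\na p$ lies in a scale-invariant Lebesgue class \cite{BG,St} or when $p$ is bounded from below \cite{SS}. We know of no earlier result which gives regularity, without a condition on $v$, even if $D_0(r)\to0$.

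To state our result, we introduce
$$P(r)=\frac1{r^2}\int_{Q(r)}|\na p|\,dz,\qquad L(r)=\frac1r\int_{Q(r)}|\De p|\,dz,$$
$$\Pi(r)=\inf\frac1{r^2}\int_{Q(r)}\big(|f|^{3/2}+|\na h|\big)dz .$$
The infimum is taken over all $f\in L_{3/2}(Q(r))$ and $h\in W^{1,0}_1(Q(r))$ such that $p-f-h$ is harmonic in $x$. Since $-\De p=\pa_i\pa_j(v_iv_j)=\pa_iv_j\pa_jv_i$, we have
\begin{equation}\label{comp}
\Pi\le c\min\{D_0,\,P,\,C,\,L\},\qquad L\le E .
\end{equation}
Indeed, for $C$ take $h=0$ and $f=R_iR_j(\chi_{B(r)}v_iv_j)$, where $R_i$ are the Riesz transforms. For $L$ take $f=0$ and let $h$ be the Newtonian potential of $-\chi_{B(r)}\De p$. Here and below, $c$ denotes positive universal constants. Our main result is

\begin{theorem}\label{t1}
There is a universal constant $\ep>0$ with the following property. Let $0<R\le1$ and $K(R)=1+C(R)+D_0(R)$. If
$$\Pi(r)<\ep\qquad\mbox{for all}\quad R\,K(R)^{-10}\le r\le R,$$
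then $z=0$ is a regular point of $v$.
\end{theorem}

The size of the solution affects only the number of scales to be checked. Since $K(R)=o(R^{-2})$ for every suitable weak solution, we obtain

\begin{cor}\label{c1}
There is a universal constant $\ep'>0$ such that each of the conditions
$$\ov D_0<\ep',\qquad \ov P<\ep',\qquad \ov L<\ep'$$
implies that $z=0$ is regular. More generally, it is enough that
$$\min\{D_0(r),P(r),L(r),E(r),C(r)\}<\ep'\quad\mbox{for all }r\in[R_n^{21},R_n]$$
along some sequence $R_n\to0$.
\end{cor}

The condition on $\ov L$ already contains that of \cite{CKN}. By H\"older's inequality, the condition on $\ov P$ covers the scaled $L_{m,n}$-norms of $\na p$ for all $1\le m,n\le\infty$.

Next, we strengthen Theorem \ref{tS} in its original form. For $3/2<s\le2$ put
$$D_s(r)=r^{2s-5}\int_{Q(r)}|p-[p]_{B(r)}|^sdz,$$
$$G_s=\min\{\ov A,\ov C,\ov L,\ov D_s\},\qquad g_*=\min\{\un\Pi,\un H\}.$$
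By \eqref{comp} and $H\le A$, we have $G_s\le G$ and $g_*\le cg$.

\begin{theorem}\label{t2}
There is $N=N(s)$ such that, if $M\ge2$ and $G_s<M$, then
$$\ov A+\ov C+\ov E+\ov D_0\le M^N .$$
If in addition $g_*<M^{-N}$, then $z=0$ is a regular point of $v$.
\end{theorem}

Thus a bound on the pressure alone forces the Type I bound. For the dissipation, a separate argument improves the exponent of \cite{CWY}.

\begin{theorem}\label{t3}
There is a universal constant $\ep''>0$ such that $z=0$ is a regular point of $v$ whenever $\ov E<\infty$ and $\ov E\,\un E^2<\ep''$.
\end{theorem}

One would most like to know whether $g<\ep$ by itself implies regularity. We do not settle this. For $E$ and $D_0$, Corollary \ref{c1} needs a sequence of intervals in place of a sequence of radii, and for $H$ we still need $G_s<\infty$. We also do not know whether Theorem \ref{t2} holds for $s=3/2$.

There is, however, an obstruction to a one-scale form of Theorem \ref{t1}. Suppose that a suitable weak solution in $\mathbb R^3\times]-1,0[$ is singular at the origin and satisfies $|v|^2+|\na v|+|p|\le {\rm const}\,(|x|^2-t)^{-1}$. For large $U$, the solution $v(x-Ute_1,t)+Ue_1$ is singular at the origin too, and has $K(1)=O(U^3)$. Splitting the time integral at $|t|=2r/U$ shows that it has $E(r)=O((rU)^{-1/2})$ for $r\ge1/U$. So, if such a singularity exists, the exponent $10$ cannot be replaced by any number below $1/3$. A discretely self-similar Type I singularity has been announced by Alp\"oge and Buckmaster, as reported in \cite{LR}. None of our proofs uses this.

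To prove Theorem \ref{t1}, we follow only the part of the flow where $|v|$ exceeds a level $\lambda$. For large $\lambda$ this part is small, whatever the solution. We show that it stays small at the next scale, above a level which is lower in scaled units. The truncation is De Giorgi's, used for the NSE's in \cite{BV,V1}. The new point is an estimate that is uniform in $\lambda$. It comes from an interaction functional of the kind used by Bony \cite{Bo} for one-dimensional kinetic models. We apply it to integrals over parallel planes, as Planchon and Vega \cite{PV} did for the Schr\"odinger equation, and combine it with the isoperimetric inequality in those planes.

\section{Estimates of Suitable Weak Solutions}

We begin with three known facts. Since $v\cdot\na v\in L_{5/4}(Q)$, the local theory of the Stokes system \cite[Chapter 4]{S3} gives
\begin{equation}\label{high}
\pa_tv,\ \na^2v,\ \na p\in L_{5/4}(Q(r)),\qquad r<1 .
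\end{equation}
In particular, \eqref{nse} holds almost everywhere.

\begin{lemma}[{\cite[Lemma 2.1]{S1}, \cite{S2}}]\label{lS}
If $G<\infty$, then $\ov C<\infty$ and $\ov A+\ov E+\ov D_0\le c(1+\ov C)$.
\end{lemma}

\begin{lemma}[{\cite{W}, \cite[Theorem 1.2]{LWZ}}]\label{lW}
There is a universal $\ep_0>0$ such that $z=0$ is regular if, for some $r\le1$, either $C(r)<\ep_0$ or $r^{-1}\|v\|^2_{L_{6,2}(Q(r))}<\ep_0$.
\end{lemma}

The cited results give boundedness near the origin. H\"older continuity follows from \cite{LS}, because then $C(r)+D_0(r)\to0$.

Fix a smooth radial mollifier $\omega\ge0$ supported in $B$, and let $(F)_\delta$ be the spatial convolution of $F$ with $\delta^{-3}\omega(\cdot/\delta)$. Let $\Gamma=1/(4\pi|x|)$ and $\Gamma^\delta=\Gamma-(\Gamma)_\delta$. By the mean value property, $\Gamma^\delta$ vanishes outside $B(\delta)$. Moreover,
\begin{equation}\label{newton}
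F-(F)_\delta=-\Gamma^\delta*\De F,\qquad |\na^j\Gamma^\delta(y)|\le c|y|^{-1-j},\quad j=0,1,2 .
\end{equation}

Define $D(r)$ in the same way as $\Pi(r)$, but with the constraint $p=f+h$. Clearly $D\le D_0$.

\begin{lemma}\label{lD}
For $0<r\le1$ and $0<\theta\le1/2$,
\begin{equation}\label{decD}
D(\theta r)\le c\theta D(r)+c\theta^{-2}\Pi(r).
\end{equation}
Also, $\ov P\le c\ov L$.
\end{lemma}

\noindent\textsc{Proof} By scaling, let $r=1$. If $p=f_0+h_0$ and $p-f-h$ is harmonic, then in $Q(1/2)$
$$p=\big[f+(f_0-f)_{1/2}\big]+\big[h+(h_0-h)_{1/2}\big].$$
At each point of $B(1/2)$, the sum $|(f_0-f)_{1/2}|^{3/2}+|\na(h_0-h)_{1/2}|$ is at most $c\int_B(|f_0-f|^{3/2}+|\na(h_0-h)|)dx$. Integrating over $Q(\theta)$ and taking infima, we get \eqref{decD}.

In the same way, the formula $p=(p)_{1/2}-\Gamma^{1/2}*\De p$ gives $P(\theta r)\le c\theta P(r)+c\theta^{-2}L(r)$. Since $P(r)<\infty$ for $r<1$, iteration with a small fixed $\theta$ yields $\ov P\le c\ov L$. Lemma \ref{lD} is proved.

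\medskip
Now fix $\lambda\ge1$ and put
$$T=v\min\{1,\lambda/|v|\},\qquad w=v-T .$$
Then $|T|\le\lambda$ and $|w|=(|v|-\lambda)_+$. Where $|v|>\lambda$, we have $\pa_jT=\frac\lambda{|v|}\big(I-\frac{v\otimes v}{|v|^2}\big)\pa_jv$, and elsewhere $\na w=0$ a.e. Hence
\begin{equation}\label{trunc}
\na v:\na w\ge|\na w|^2,\qquad\mbox{and}\quad|\na v|\le2|\na w|\ \mbox{ where }|v|\ge2\lambda .
\end{equation}
By a \emph{splitting} of the pressure we mean a representation $p=f+h+k$ with $f\in L_{3/2}(Q)$, $h\in W^{1,0}_1(Q)$, and $k\in L_1(-1,0;W^2_\infty(B))$. Given a splitting, we set
$$\pi(t)=\int_B\Big(\min\{|f|^{3/2},f^2/\lambda\}+|\na h|\Big)dx+\lambda^{-1/2}\|\na k\|_{W^1_\infty(B)},$$
$$\xi(t)=\pi(t)+\frac1\lambda\int_{B\cap\{|v|>\lambda\}}|v|^3dx,\qquad X=\int_{-1}^0\xi\,dt .$$
The next lemma is proved in the Appendix. It involves only $\na w$, so that the dissipation in the region $|v|\le\lambda$ may be arbitrarily large.

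\begin{lemma}\label{lP}
Let $a,\eta>0$, $a+3\eta\le b\le1$, and $d(t)=\int_{B(b)}|\na w|^2dx$. For a.a.\ $t$ one can write $p-[h]_B=p_1+p_2+p_3$ in $B(a)$ so that, with all norms taken over $B(a)$,
\begin{gather}
\|p_1\|_2^2\le c(\lambda\xi+\eta^2d),\qquad
\lambda\|p_2\|_{W^1_1}\le c(\lambda\xi/\eta+\eta d),\label{p12}\\
\|\na p_3\|_\infty\le\lambda^{1/2}\xi,\label{p3}\\
\|(p_1+p_2)w\|_1\le c\big(\lambda\xi+\eta^2d+(\lambda/\eta)^{1/2}\xi\|w\|_2\big).\label{pw}
\end{gather}
\end{lemma}

It leads to an energy estimate for $w$.

\begin{lemma}\label{lE}
Let
$$\mathcal E(a)=\esssup_{-a^2<t<0}\int_{B(a)}|w|^2dx+\int_{Q(a)}|\na w|^2dz .$$
If $X\le1$, then $\mathcal E(7/8)\le c\lambda X$.
\end{lemma}

\noindent\textsc{Proof} Let $7/8\le a<b\le1$ and $\ell=b-a$. Take a cut-off function $0\le\varphi\le1$ which equals $1$ in $Q(a)$, vanishes near the parabolic boundary of $Q(a+\ell/2)$ and outside this cylinder, and satisfies $|\na\varphi|^2+|\na^2\varphi|+|\pa_t\varphi|\le c\ell^{-2}$.

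As a function of $v$, the quantity $\Phi=|v|^2-|w|^2$ is of class $C^1$, with bounded Lipschitz gradient $2T$. By \eqref{high}, we may multiply \eqref{nse} by $2\varphi T$ and integrate. This gives
\begin{multline*}
\int_B\varphi\Phi(x,t)\,dx+2\int_{-1}^t\!\int_B\varphi\na v:\na T\,dz\\
=\int_{-1}^t\!\int_B\Big(\Phi(\pa_t\varphi+\De\varphi+v\cdot\na\varphi)-2\varphi T\cdot\na p\Big)dz .
\end{multline*}
We subtract this from \eqref{lei} and use \eqref{trunc}. Since $|w|^2(1+|v|)\le2|v|^3\chi_{\{|v|>\lambda\}}$, we obtain
$$\mathcal E(a)\le c\ell^{-2}\lambda X+c\int_{-b^2}^0|J|\,dt,\qquad J(t)=-\int_B\varphi\,w\cdot\na p\,dx .$$

Apply Lemma \ref{lP} with the radii $a+\ell/2$ and $b$ and with $\eta=\eta_0\ell$, where $\eta_0\le1/6$. As $\dv w=-\dv T$, integration by parts gives
$$J=\int_B\Big((p_1+p_2)w\cdot\na\varphi+\varphi p_1\dv w+T\cdot\na(\varphi p_2)-\varphi w\cdot\na p_3\Big)dx .$$
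By \eqref{p12}--\eqref{pw}, the bound $|T|\le\lambda$, and Young's inequality,
$$|J|\le c\eta_0d+c\eta_0^{-1}\ell^{-2}\xi\big(\lambda+\lambda^{1/2}\|w\|_{L_2(B(b))}\big).$$
We integrate in time and fix $\eta_0$ small. Since $X^2\le X$,
$$\mathcal E(a)\le\tfrac14\mathcal E(b)+c\ell^{-2}X\big(\lambda+\lambda^{1/2}\mathcal E^{1/2}(b)\big)\le\tfrac12\mathcal E(b)+c(b-a)^{-4}\lambda X .$$
As $\mathcal E(1)<\infty$, the standard iteration lemma \cite[Lemma V.3.1]{Gi} applies. Lemma \ref{lE} is proved.

\section{Proofs of Theorems \ref{t1}, \ref{t2}, and \ref{t3}}

The first two theorems rest on the following estimate, whose constant does not depend on $\lambda$.

\begin{pro}\label{key}
Let $\lambda\ge1$, and let $X\le1$ for some splitting of the pressure. Then
$$\frac1\lambda\int_{Q(1/2)\cap\{|v|>24\lambda\}}|v|^3dz\le cX^{3/2}.$$
\end{pro}

\noindent\textsc{Proof} \emph{Step 1: preliminaries.} All time integrals in this proof are over $]-(3/4)^2,0[$. Apply Lemma \ref{lP} with $a=3/4$, $b=7/8$, $\eta=1/24$, and put $\Xi(t)=\xi(t)+d(t)/\lambda$. By Lemmas \ref{lP} and \ref{lE},
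\begin{equation}\label{Xi}
\begin{gathered}
\int\Xi\,dt\le cX,\qquad d+\|p_1\|_2^2\le c\lambda\Xi,\\
\|\na p_2\|_1\le c\,\Xi,\qquad\|\na p_3\|_\infty\le\lambda^{1/2}\Xi .
\end{gathered}
\end{equation}
Let $\mu$ run over the numbers $2^j\lambda$, $j\ge1$. Set
$$\Omega_\mu(t)=\{x\in B(3/4):|v(x,t)|>\mu\},\qquad m_\mu(t)=|\Omega_\mu(t)| .$$
On $\Omega_\mu$ we have $|w|>\mu/2$ and $|\na v|\le2|\na w|$. Lemma \ref{lE} and the definition of $\xi$ show that, for a.a.\ $t$,
\begin{equation}\label{m}
\sum_\mu\mu^2m_\mu\le c\lambda X,\qquad
\mu m_\mu\le\int_{\Omega_\mu}|v|\,dx\le\frac{\lambda\Xi}{\mu^2}\le\frac\Xi\mu .
\end{equation}

\emph{Step 2: the interaction estimate.} Fix $\mu$, and write $m=m_\mu$, $u=v_1$, and $x=(x_1,x')$. Take a cut-off function $0\le\varphi\le1$ which equals $1$ in $Q(1/2)$ and vanishes near the parabolic boundary of $Q(3/4)$ and outside this cylinder. Choose smooth functions $\beta_1,\beta_2:\mathbb R\to[0,1]$, with $\mu|\beta_i'|+\mu^2|\beta_i''|\le c$, such that
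$$\beta_1=1\mbox{ on }[2\mu,3\mu],\qquad \beta_1=0\mbox{ outside }]\mu,4\mu[,$$
$$\beta_2=1\mbox{ on }[6\mu,\infty[,\qquad \beta_2=0\mbox{ on }]-\infty,5\mu].$$
Define
$$\rho_i(x_1,t)=\int\varphi\beta_i(u)\,dx',\qquad j_i(x_1,t)=\int\varphi\,u\beta_i(u)\,dx' .$$
Then $j_1\le4\mu\rho_1$ and $j_2\ge5\mu\rho_2$. Also $\int\rho_i\,dx_1\le m$ and, by \eqref{Xi} and \eqref{m},
\begin{equation}\label{rho}
\sup_{x_1}\rho_i\le\int|\pa_1(\varphi\beta_i(u))|\,dx\le cm+\frac c\mu(md)^{1/2}\le c\Big(\frac{m\Xi}\mu\Big)^{1/2}.
\end{equation}

Consider the functional
$$\mathcal I(t)=\iint_{x_1<y_1}\rho_2(x_1,t)\rho_1(y_1,t)\,dx_1dy_1 .$$
It counts the pairs of fluid particles in which the faster one is behind the slower one. Put
$$\psi_1=\int_{-\infty}^{x_1}\rho_2\,dy_1,\qquad\psi_2=\int_{x_1}^\infty\rho_1\,dy_1,\qquad\zeta_i=\psi_i\varphi\beta_i'(u).$$
By \eqref{high}, $\mathcal I$ is absolutely continuous, $\mathcal I'=\sum_i\int\psi_i\pa_t(\varphi\beta_i(u))dx$, and
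$$\pa_t\beta_i(u)=-\dv(\beta_i(u)v)+\beta_i'(u)(\De u-\pa_1p).$$
Therefore, for a.a.\ $t$,
\begin{multline}\label{dI}
\mathcal I'=\int(\rho_2j_1-\rho_1j_2)\,dx_1+\sum_i\int\psi_i\beta_i(u)(\pa_t\varphi+v\cdot\na\varphi)\,dx\\
+\sum_i\int\zeta_i(\De u-\pa_1p)\,dx .
\end{multline}

The first integrand is at most $-\mu\rho_1\rho_2$. Since $0\le\psi_i\le m$, the second term is at most $cm\Xi/\mu$ by \eqref{m}. For the third term, note that $\zeta_i$ vanishes outside $\Omega_\mu$ and $|\zeta_i|\le cm/\mu$. By \eqref{rho},
$$\|\na\zeta_i\|_2\le\frac{cm^{1/2}}\mu\Big(m+\sup_{x_1}(\rho_1+\rho_2)\Big)+\frac{cm}{\mu^2}d^{1/2}\le\frac{cm\,\Xi^{1/2}}{\mu^{3/2}} .$$
We integrate by parts in the terms containing $\De u$ and $p_1$. Using \eqref{Xi} and the bound $m\lambda^{1/2}\le c$, which follows from \eqref{m}, we find
\begin{multline*}
\Big|\int\zeta_i(\De u-\pa_1p)\,dx\Big|\le(2d^{1/2}+\|p_1\|_2)\|\na\zeta_i\|_2\\
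+\frac{cm}\mu\big(\|\na p_2\|_1+m\|\na p_3\|_\infty\big)\le\frac{cm\Xi}\mu .
\end{multline*}

Now $\mathcal I\ge0$, and $\mathcal I$ vanishes at the initial time. Hence \eqref{dI} gives
$$\mu^2\iint\rho_1\rho_2\,dx_1dt\le c\int m_\mu\Xi\,dt .$$
We multiply by $\mu^2$ and sum over $\mu$, remembering that $\rho_1,\rho_2$ depend on $\mu$. By \eqref{Xi} and \eqref{m},
\begin{equation}\label{bony}
\sum_\mu\mu^4\iint\rho_1\rho_2\,dx_1dt\le c\lambda X^2 .
\end{equation}

\emph{Step 3: plane sections.} For fixed $(x_1,t)$, let $\sigma_\mu$ be the area of the set $\{x':\varphi=1,\ u>6\mu\}$ and let $\alpha_\mu$ be the area of the section of $\Omega_\mu(t)$. Put
$$e_\mu=\int_{\{2\mu<u<3\mu\}}\varphi|\na u|^2dx',\qquad\gamma=\min\{1,(u/\mu-2)_+\}.$$
The intervals $]2\mu,3\mu[$ are disjoint, so $\sum_\mu\iint e_\mu\,dx_1dt\le c\lambda X$. The Sobolev inequality $\|F\|_2\le c\|\na F\|_1$ in $\mathbb R^2$ gives
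$$\sigma_\mu^{1/2}\le\|\varphi\gamma\|_{L_2(\mathbb R^2)}\le c\mu^{-1}(\rho_1e_\mu)^{1/2}+c\alpha_\mu .$$
On the other hand, $\sigma_\mu\le\rho_2$. Thus
\begin{equation}\label{sec}
\mu^3\sigma_\mu\le c(\mu^4\rho_1\rho_2)^{1/2}e_\mu^{1/2}+c\mu^3\rho_2^{1/2}\alpha_\mu .
\end{equation}

We integrate \eqref{sec} in $x_1$ and $t$ and sum over $\mu$. By \eqref{bony} and the Cauchy--Schwarz inequality, the first term contributes at most
$$c(\lambda X^2)^{1/2}(\lambda X)^{1/2}=c\lambda X^{3/2}.$$
For the second term we use \eqref{rho} and then both bounds in \eqref{m}:
\begin{align*}
\mu^3\int\rho_2^{1/2}\alpha_\mu\,dx_1&\le c\mu^{11/4}\Xi^{1/4}m_\mu^{5/4}\\
&\le c\mu^{11/4}\Xi^{1/4}\Big(\frac{\lambda\Xi}{\mu^3}\Big)^{3/4}\Big(\frac{\lambda X}{\mu^2}\Big)^{1/2}
=\frac{c\lambda^{5/4}X^{1/2}\Xi}{\mu^{1/2}} .
\end{align*}
Its total contribution is at most $c\lambda^{3/4}X^{3/2}$. We have shown that
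$$\sum_\mu\mu^3\,|\{z\in Q(1/2):v_1>6\mu\}|\le c\lambda X^{3/2}.$$
By orthogonal invariance, the same holds for each of $\pm v_1,\pm v_2,\pm v_3$. If $12\mu<|v|\le24\mu$, one of these six functions exceeds $6\mu$. Summing over $\mu$ completes the argument. Proposition \ref{key} is proved.

\medskip
To iterate this estimate, we set, for $0<r\le1$ and $\lambda\ge1$,
$$Y(r,\lambda)=\frac1\lambda\int_{Q\cap\{|v^r|>\lambda\}}|v^r|^3dz,\qquad Z(r,\lambda)=\inf\int_{-1}^0\pi\,dt,$$
where the infimum is over all splittings of $p^r$. Both quantities are nonincreasing in $\lambda$. Moreover, $Y(r,\lambda)\le C(r)/\lambda$ and $Z(r,\lambda)\le D(r)$. From now on, $\theta\le24^{-3}$ is a fixed universal number, so small that the coefficient $c\theta$ in \eqref{decD} is at most $\theta^{1/2}$.

\begin{pro}\label{step}
There is a universal $\ep_1>0$, with $(1+|B|)\ep_1^{3/5}<\ep_0$, such that $Y(r,\lambda)\le\ep_1$ and $Z(r,\lambda)\le\ep_1$ imply
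$$Y(\theta r,\lambda')\le\ep_1\qquad\mbox{for all }\ \lambda'\ge\max\{1,\theta^{2/3}\lambda\}.$$
\end{pro}

\noindent\textsc{Proof} Choose a splitting of $p^r$ with $X\le3\ep_1\le1$. Since $\lambda'/\theta\ge24\lambda$, Proposition \ref{key} gives
$$Y(\theta r,\lambda')=\frac1{\lambda'\theta^2}\int_{Q(\theta)\cap\{|v^r|>\lambda'/\theta\}}|v^r|^3dz\le c\theta^{-3}(3\ep_1)^{3/2}.$$
This is at most $\ep_1$ if $\ep_1$ is small. Proposition \ref{step} is proved.

\medskip
\noindent\textsc{Proof of Theorem \ref{t1}} Write $K=K(R)$ and $r_n=\theta^nR$. Let $n_1$ be the least integer with $\theta^{n_1/2}K\le\ep_1/2$, and put $\lambda_0=\max\{1,C(r_{n_1})/\ep_1\}$. Let $n_2$ be the least nonnegative integer with $\theta^{2n_2/3}\lambda_0\le1$. Then
$$\theta^{-n_1}\le cK^2,\qquad\lambda_0\le c\theta^{-2n_1}K\le cK^5,\qquad\theta^{-n_2}\le cK^{15/2}.$$
Hence $r_*=r_{n_1+n_2}$ satisfies $r_*\ge\nu RK^{-10}$ with a universal $\nu\in]0,1]$. By the definition of $\Pi$,
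\begin{equation}\label{mono}
\Pi(r)\le(r'/r)^2\,\Pi(r'),\qquad r\le r' .
\end{equation}
So the hypothesis gives $\Pi\le\nu^{-2}\ep$ on $[r_*,R]$. If $\ep$ is small enough, iteration of \eqref{decD} yields
$$D(r_n)\le\theta^{n/2}K+c\theta^{-2}\nu^{-2}\ep\le\ep_1,\qquad n_1\le n\le n_1+n_2 .$$

By the choice of $\lambda_0$, we have $Y(r_{n_1},\lambda_0)\le\ep_1$. We apply Proposition \ref{step} $n_2$ times, with the levels $\max\{1,\theta^{2j/3}\lambda_0\}$, and arrive at $Y(r_*,1)\le\ep_1$. For $\tau=\ep_1^{1/5}$ it follows that
$$C(\tau r_*)\le|B|\tau^3+\tau^{-2}Y(r_*,1)\le(1+|B|)\ep_1^{3/5}<\ep_0 .$$
Lemma \ref{lW} now applies. Theorem \ref{t1} is proved.

\medskip
\noindent\textsc{Proof of Theorem \ref{t2}} Call a quantity \emph{controlled} if it is bounded by a power of $M$ whose exponent depends only on $s$. By Lemma \ref{lS}, the first assertion will follow once $\ov C$ is controlled. This is clear if $\ov C<M$. If $\ov A<M$, then Lemma \ref{lS} and the interpolation inequality $C\le c(A^{3/4}E^{3/4}+A^{3/2})$ give
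$$\ov C\le cM^{3/4}(1+\ov C)^{3/4}+cM^{3/2}<\infty,$$
whence $\ov C\le cM^3$.

In the two remaining cases we claim that there is a controlled $\lambda_*\ge1$ such that
\begin{equation}\label{Zsmall}
Z(r,\lambda_*)\le\ep_1\qquad\mbox{for all small }r .
\end{equation}
Let $\ov D_s<M$. We take $f=p^r-[p^r]_B$, $h=[p^r]_B$, $k=0$. Since
$$\min\{|f|^{3/2},f^2/\lambda\}\le\lambda^{3-2s}|f|^s,$$
we have $Z(r,\lambda)\le\lambda^{3-2s}M$ for small $r$, and \eqref{Zsmall} follows.

Let $\ov L<M$. By Lemma \ref{lD}, the norms of $\De p^r$ and $\na p^r$ in $L_1(Q(2))$ are at most $cM$ for small $r$. For $0<\delta<1$ take $f=0$, $h=p^r-(p^r)_\delta$, $k=(p^r)_\delta$. By \eqref{newton},
$$Z(r,\lambda)\le c\delta M+c\lambda^{-1/2}\delta^{-4}M .$$
Choosing $\delta$ to be a small multiple of $1/M$, we get \eqref{Zsmall} with $\lambda_*=cM^{10}$.

Now fix a small $R$ and choose $\lambda_0\ge\lambda_*$ with $Y(R,\lambda_0)\le\ep_1$. Proposition \ref{step}, used with the levels $\max\{\lambda_*,\theta^{2n/3}\lambda_0\}$, shows that $Y(\theta^nR,\lambda_*)\le\ep_1$ for all large $n$. For these $n$ we have $C(\theta^nR)\le|B|\lambda_*^3+\lambda_*$. Hence $\ov C\le c\lambda_*^3$, and the first assertion is proved.

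Thus $A+E+K\le M_1$ at all small scales, with a controlled $M_1$. By \eqref{comp} and interpolation between $L_2$ and $L_{10/3}$,
$$\Pi\le cC\le cH^{1/4}(A+E)^{5/4}.$$
So $\un\Pi\le cM_1^{5/4}g_*^{1/4}$ whenever $g_*\le1$. If $g_*<M^{-N}$ with $N$ large, there is therefore an $R$ with $\Pi(R)K(R)^{20}<\ep$. By \eqref{mono}, Theorem \ref{t1} applies. Theorem \ref{t2} is proved.

\medskip
\noindent\textsc{Proof of Theorem \ref{t3}} We pass to a frame moving with the mollified flow, a device due to Vasseur \cite{V2}. Put $M=1+\ov E$. Since $\un E\le\ov E$, we have $M\un E^2\le\ep''+(\ep'')^{2/3}$. For small $r$, we have $E(r)\le M$ and, by Lemma \ref{lD}, $P(r)\le cM$.

We first bound the mean velocity. Let
$$U_r(t)=(v)_r(0,t),\qquad S(r)=r\sup_{-r^2<t<0}|U_r(t)|,$$
and write $n_r(t)=\|\na v(\cdot,t)\|_{L_2(B(r))}$. By \eqref{nse} and Poincar\'e's inequality,
$$|U_r'|\le c\Big(r^{-3/2}|U_r|n_r+r^{-2}n_r^2+r^{-5/2}n_r+r^{-3}\int_{B(r)}|\na p|\,dx\Big).$$
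Hence, on any interval $\mathcal J\subset]-r^2,0[$ of length $r^2/M$,
$$r\sup_{\mathcal J}|U_r|\le M^{1/2}\|U_r\|_{L_2(\mathcal J)}+r\int_{\mathcal J}|U_r'|\,dt\le cM^{1/2}\|U_r\|_{L_2(\mathcal J)}+cM .$$
Poincar\'e's inequality also gives $|U_r-U_{2r}|\le cr^{-1/2}n_{2r}$. So, for a fixed integer $j\ge1$ and small $r$,
$$\|U_r\|_{L_2(\mathcal J)}\le cjM^{1/2}+M^{-1/2}2^{-j}S(2^jr).$$
Consequently $S(r)\le cjM+c2^{-j}S(2^jr)$. Fix $j$ so that the last coefficient is at most $1/2$. Since $S$ is bounded away from $r=0$, iteration shows that $S(r)\le cM$ for all small $r$.

Let $\alpha\le1/4$ be a small universal number. If $\ep''$ is small enough, there is a small $r$ with $M^{1/2}E(r)<\alpha^2$. For $\varrho=\alpha rM^{-1/2}$ this means
\begin{equation}\label{small}
\frac1\varrho\int_{Q(r)}|\na v|^2dz<\alpha .
\end{equation}
Solve $\dot y=(v)_\varrho(y,t)$, $y(0)=0$, backwards in time. As long as $|y|\le r/2$, the Sobolev--Poincar\'e inequality gives
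$$|\dot y-U_r|\le c\varrho^{-1/2}\|v-U_r\|_{L_6(B(r))}\le c\varrho^{-1/2}n_r .$$
For $-\varrho^2\le t\le0$ it follows that
$$|y(t)|\le c\varrho^2M/r+c\varrho\alpha^{1/2}\le c\alpha r<r/2 .$$
So $y$ exists on $[-\varrho^2,0]$ and stays in $B(r/2)$. Moreover, $\dot y$ is bounded. Mollifying \eqref{nse} and using $p\in L_{3/2}(Q)$, we see that $\ddot y\in L_{3/2}(-\varrho^2,0)$.

Consider in $Q(\varrho)$ the pair
$$\tilde v(x,t)=v(x+y(t),t)-\dot y(t),\qquad\tilde p(x,t)=p(x+y(t),t)+\ddot y(t)\cdot x .$$
It solves \eqref{nse}. It is suitable, because $|v-\dot y|^2-|v|^2$ is affine in $v$ and its balance follows from the equations. Since $(\tilde v)_\varrho(0,t)=0$, the Sobolev--Poincar\'e inequality and \eqref{small} give
$$\varrho^{-1}\|\tilde v\|^2_{L_{6,2}(Q(\varrho))}\le c\alpha<\ep_0 .$$
By Lemma \ref{lW}, $\tilde v$ is bounded near the origin. Then so is $v$. Thus $\ov C=0$, and $z=0$ is regular. Theorem \ref{t3} is proved.

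\section{Appendix}

Here we prove Lemma \ref{lP}. We represent the high frequencies of the pressure through velocity increments, in the spirit of Constantin \cite{Co}.

Fix $t$ and put $\delta=\eta/\lambda\le\eta$. Subtracting $[h]_B$ from $p$ and $h$, we may assume that $[h]_B=0$. Then $\|h\|_{L_{3/2}(B)}\le c\xi$. Write $f=f'+f''$, where $f'=f\chi_{\{|f|\le\lambda^2\}}$. In $B$ we have
\begin{equation}\label{f}
\|f'\|_2^2\le\lambda\xi,\qquad\|f''\|_{3/2}^{3/2}\le\xi,\qquad\|f''\|_1\le\xi/\lambda .
\end{equation}

\emph{Step 1: a formula for $p-(p)_\delta$.} Extend $v$, $T$, and $w$ by zero outside $B$, and let $B'=B(a+2\delta)$. The $\delta$-neighborhood of $B'$ lies in $B(b)$. Consider the operators
$$\mathcal K_{ij}F=\pa_i\pa_j(\Gamma^\delta*F)={\rm p.v.}\!\int\pa_i\pa_j\Gamma^\delta(y)F(\cdot-y)\,dy-\tfrac13\delta_{ij}F .$$
Since $\mathcal K_{ij}F=R_iR_j(F-(F)_\delta)$, they are bounded on $L_{3/2}$, on $L_2$, and from $L_\infty$ to $BMO$, uniformly in $\delta$.

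By \eqref{newton}, $p-(p)_\delta=\mathcal K_{ij}(v_iv_j)$ in $B'$. There we also have $\mathcal K_{ij}1=0$ and $\mathcal K_{ij}v_j=0$. So any constant vector may be subtracted from $v$ in this formula. At the point $x$ we subtract $w(x)$, noting that
$$v(x-y)-w(x)=T(x-y)+W(x,y),\qquad W(x,y)=w(x-y)-w(x).$$
As $W(x,0)=0$, we obtain, a.e.\ in $B'$,
\begin{equation}\label{rep}
p-(p)_\delta=q+q'+q'',
\end{equation}
where $q=\mathcal K_{ij}(T_iT_j)$ and
$$q'=2\int\pa_i\pa_j\Gamma^\delta(y)\,T_i(x-y)W_j\,dy,\qquad q''=\int\pa_i\pa_j\Gamma^\delta(y)\,W_iW_j\,dy .$$
For $|y|\le\delta$ we have $\|W(\cdot,y)\|_{L_2(B')}\le|y|d^{1/2}$ and $\|\na_xW(\cdot,y)\|_{L_2(B')}\le2d^{1/2}$. Hence the last two integrals converge absolutely for a.a.\ $x$, and in $B'$
\begin{equation}\label{q12}
\|q'\|_2\le c\eta d^{1/2},\qquad\|q''\|_1\le c\delta^2d,\qquad\|\na q''\|_1\le c\delta d .
\end{equation}

\emph{Step 2: the estimate of $q$.} There is a number $\Lambda=c\lambda^2$ which bounds both the $BMO$ seminorm of $q$ and the mean of $|q|$ over any cube $\mathcal Q$ of side $\delta$. The second bound follows from the $L_2$ estimate for $\mathcal K_{ij}$, since $q|_{\mathcal Q}$ depends only on the values of $T$ within distance $\delta$ of $\mathcal Q$. We claim that
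\begin{equation}\label{jn}
\int_{\mathcal Q}q^2dx\le c\int_{\mathcal Q}\min\{q^2,\Lambda|q|\}\,dx .
\end{equation}
Take the Calder\'on--Zygmund decomposition of $|q|$ in $\mathcal Q$ at height $2\Lambda$. Outside the selected cubes $\mathcal Q_j$, we have $|q|\le2\Lambda$ a.e., and the two integrands are comparable. On $\mathcal Q_j$, the mean of $|q|$ lies between $2\Lambda$ and $16\Lambda$. So the John--Nirenberg inequality gives
$$\int_{\mathcal Q_j}q^2dx\le c\Lambda^2|\mathcal Q_j|\le c\Lambda\int_{\mathcal Q_j\cap\{|q|>\Lambda\}}|q|\,dx .$$
This proves \eqref{jn}.

By \eqref{rep}, $q=F_1+F_2$ in $B'$, where
$$F_1=f'-(f')_\delta-q',\qquad F_2=f''-(f'')_\delta+h-(h)_\delta+k-(k)_\delta-q'' .$$
Since $\omega$ is even, $|k-(k)_\delta|\le c\delta^2\lambda^{1/2}\xi$. Also $\|h-(h)_\delta\|_{L_1(B')}\le\delta\xi$. Together with \eqref{f} and \eqref{q12}, this gives
$$\|F_1\|^2_{L_2(B')}+\Lambda\|F_2\|_{L_1(B')}\le c(\lambda\xi+\eta^2d).$$
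Pointwise, $\min\{q^2,\Lambda|q|\}\le4F_1^2+2\Lambda|F_2|$. We sum \eqref{jn} over those cubes of a grid of mesh $\delta$ which meet $B(a)$. They lie in $B'$, and so
\begin{equation}\label{q}
\|q\|^2_{L_2(B(a))}\le c(\lambda\xi+\eta^2d).
\end{equation}

\emph{Step 3: conclusion.} Define
$$p_1=(f')_\delta+q+q',\qquad p_2=(f'')_\delta+(h)_\delta+q'',\qquad p_3=(k)_\delta .$$
All norms below are over $B(a)$. We have $\|(f'')_\delta\|_{W^1_1}\le c\xi/(\delta\lambda)=c\xi/\eta$ and $\|(h)_\delta\|_{W^1_1}\le c\xi$. With \eqref{f}, \eqref{q12}, and \eqref{q}, this proves \eqref{p12}. Estimate \eqref{p3} follows from the definition of $\xi$.

For \eqref{pw}, we regroup the terms:
$$p_1+p_2=\big[(f')_\delta+q\big]+\big[(f'')_\delta+\mathcal K_{ij}(v_iv_j-T_iT_j)\big]+(h)_\delta .$$
The squared $L_2$-norm of the first bracket is at most $c(\lambda\xi+\eta^2d)$, and $\|w\|_2^2\le\xi$. Since $|v\otimes v-T\otimes T|\le|v|^2\chi_{\{|v|>\lambda\}}$, the $L_{3/2}$-norm of the second bracket is at most $c(\lambda\xi)^{2/3}$, and $\|w\|_3\le(\lambda\xi)^{1/3}$. Finally, by Young's convolution inequality,
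$$\|(h)_\delta\|_2\le c\delta^{-1/2}\|h\|_{L_{3/2}(B)}\le c(\lambda/\eta)^{1/2}\xi .$$
H\"older's inequality now gives \eqref{pw}. Lemma \ref{lP} is proved.

\end{document}
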